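\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{fullpage,amssymb,enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}

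\title{Partial sums and convergents for values of $E$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sondow conjectured that only two partial sums of the Taylor series for $e$ are convergents of its continued fraction. Berndt, Kim and Zaharescu proved this and, partly with Phaovibul, conjectured that many other classical series admit only finitely many such coincidences. We prove finiteness for every $E$-function with rational coefficients, at every rational point where its value is irrational. More precisely, the $n$th partial sum has reduced denominator $n!^{1+o(1)}$ and lies at distance $n!^{-1+o(1)}$ from the limit. The proof is a version of Siegel's method in which the index of truncation is a large parameter of the differential system.
\end{abstract}

\maketitle

\section{Introduction}

In 2006 Sondow \cite{sondow} conjectured that $2$ and $8/3$ are the only partial sums of $\sum 1/k!$ which are convergents of the continued fraction of $e$. Berndt, Kim and Zaharescu \cite{bkz-e} proved this. In \cite{bkz-L}, and with Phaovibul in \cite{bkpz}, they studied the same question for other series, and conjectured that in most of their cases the number of coincidences is finite. Their conjectures concern particular series. For those which are $E$-functions (see \S\ref{sec:E}), the finiteness assertions are instances of the following statement. We write $S_nf$ for the Taylor polynomial of $f$ of order $n$ at the origin.

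\begin{conjecture}\label{conj}
Let $f\in\Q[[z]]$ be an $E$-function, and let $\xi\in\Q$ be such that $f(\xi)$ is irrational. Then $S_nf(\xi)$ is a convergent of $f(\xi)$ for only finitely many $n$.
\end{conjecture}

A convergent $p/q$ of $x$ satisfies $|x-p/q|<q^{-2}$, so the conjecture follows from our first theorem.

\begin{theorem}\label{thm:main}
In the setting of Conjecture~\ref{conj}, write $S_nf(\xi)=p_n/q_n$ in lowest terms. Then
\[q_n=n!^{1+o(1)}\qquad\text{and}\qquad \Bigl|f(\xi)-\frac{p_n}{q_n}\Bigr|=q_n^{-1+o(1)}\qquad(n\to\infty).\]
\end{theorem}

We know of no earlier proof of Conjecture~\ref{conj} even for $f=\exp$ and general rational $\xi$. The problem touches three subjects, which we review in turn.

\subsection{Continued fractions}
Sondow and Schalm \cite{sondow-schalm} showed that almost all partial sums for $e$ are not convergents. The complete solution in \cite{bkz-e} rests on a $p$-adic study of the denominators of the convergents, and thus on Euler's explicit continued fraction for $e$. No such expansion is known for a general value of an $E$-function. For the other series considered in \cite{bkz-L,bkpz}, the theorems proved there show that coincidences are rare.

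Theorem~\ref{thm:main} applies to $\exp$, $\sin$, $\cos$, to Bessel functions of integer order, and to the exponential generating functions of real Dirichlet characters and of rational linear recurrence sequences. It also applies to every series ${}_pF_q(x)$ with $p\leqslant q$, rational parameters and rational $x$, because ${}_pF_q(xz^{q-p+1})$ is an $E$-function of $z$. Two parts of \cite{bkz-L,bkpz} lie outside its scope. We do not obtain the exact numbers of coincidences predicted there. We also say nothing about series which are not $E$-functions, such as those formed from the coefficients of the $L$-function of an elliptic curve.

\subsection{Zeros of $p$-adic functions}
The numerator $\sum_k k!\binom nk$ of the $n$th partial sum for $e$ is a Mahler series in $n$, and so extends continuously to $\Z_p$ for every prime $p$. A large power of $p$ cancels against $n!$ when this function is small at $n$. For $p=2$ its absolute value is the distance from $n$ to a single zero in $\Z_2$, and the approach of \cite[Appendix]{sondow-schalm} requires a conjecture on the digits of that zero. We cannot control the cancellation at any one prime either, but we do control its total over all primes.

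\begin{corollary}\label{cor:gcd}
For either choice of sign and all $n\geqslant2$,
\[\log\gcd\Bigl(n!\sum_{k=0}^n\frac{(\pm1)^k}{k!},\ n!\Bigr)=O\bigl(n(\log n)^{2/3}\bigr).\]
\end{corollary}

With the minus sign, the first entry is the number of derangements of $n$ objects. The inequalities of \cite[\S\S2--3]{sondow-schalm} bound products of such greatest common divisors over consecutive indices, and so leave room for isolated exceptional $n$.

\subsection{Rational approximation to values of $E$-functions}
Fischler and Rivoal \cite{fischler-rivoal} proved that the numbers $f(\xi)$ in Conjecture~\ref{conj} have irrationality exponent $2$. This gives $q_n\geqslant n!^{1/2-o(1)}$. An estimate valid for all fractions cannot exclude convergents, so Theorem~\ref{thm:main} has to use the special form of the partial sums. Our argument also lowers the exponent from $2$ to $1$ for all fractions with factorial denominator.

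\begin{corollary}\label{cor:ridout}
In the setting of Conjecture~\ref{conj}, the distance from $n!f(\xi)$ to the nearest integer is at least $n!^{-o(1)}$.
\end{corollary}

\subsection{Description of the method}
We work with algebraic coefficients and points, and measure denominators by the absolute logarithmic Weil height $h$. Our general result is the following.

\begin{theorem}\label{thm:height}
Let $f$ be an $E$-function which is not a polynomial, and let $\xi\in\Qbar$ be nonzero. Let $r+1$ be the dimension of the $\Qbar(z)$-span of $1,f,f',f'',\dots$, and put $\delta=1/(2r+1)$. Then, for all $n\geqslant2$ such that $S_nf(\xi)\neq f(\xi)$,
\begin{align*}
h\bigl(S_nf(\xi)\bigr)&=n\log n+O\bigl(n(\log n)^{1-\delta}\bigr),\\
-\log\bigl|f(\xi)-S_nf(\xi)\bigr|&=n\log n+O\bigl(n(\log n)^{1-\delta}\bigr).
\end{align*}
\end{theorem}

To explain the proof, take $f=\exp$, cut the series after the $n$th term, and divide both pieces by that term. This produces a \emph{head} and a \emph{tail},
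\[T=\sum_{k=0}^n k!\binom nk z^{-k},\qquad U=-\sum_{k\geqslant1}\binom{n+k}{k}^{-1}\frac{z^k}{k!}.\]
Both solve $zy'=(z-n)y-z$, an equation in which $n$ appears only as a coefficient. The terms of $U$ decay factorially in the complex absolute value. The terms of $T$ are divisible by factorials, and so decay at all primes at once. We apply Siegel's method \cite{siegel,shidlovskii} to $U$, and its counterpart for Euler-type series, due to Chirskii and developed by Bertrand, Chirskii and Yebbou \cite{bcy}, to $T$. The binomial coefficients cost only $e^{O(n)}$, which is negligible beside any positive power of $n!$. Siegel's device of passing to monomials of high degree in the functions then gives the optimal exponent.

The difficulty is the zero estimate. The known bounds for the constant in Shidlovskii's lemma grow with the exponents of the system \cite{bertrand-beukers}, which here have size $n$, whereas our auxiliary polynomials have degree much less than $n$. Some dependence on $n$ is unavoidable, since $T$ is itself a polynomial of degree $n$ in $1/z$. We show that no degeneracy occurs in degrees appreciably below~$n$.

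\subsection{Organization of the paper}
Heads and tails are defined in \S\ref{sec:E}, and \S\ref{sec:tools} recalls the arithmetic tools. The zero estimate is proved in \S\ref{sec:zero}, and the auxiliary polynomials are constructed in \S\ref{sec:aux}. All the results above are deduced in \S\ref{sec:proof}. In \S\ref{sec:example} we show that they fail for series without a differential equation. An elementary lemma on factorials is deferred to \S\ref{sec:factorials}.

\section{\texorpdfstring{$E$}{E}-functions and their truncations}\label{sec:E}

\subsection{Definition and differential system}
We fix an embedding $\Qbar\subset\C$. The \emph{size} of an algebraic number is the largest modulus of its conjugates. An \emph{$E$-function} is a series $f=\sum a_kz^k/k!\in\Qbar[[z]]$ which satisfies a nonzero linear differential equation over $\Qbar(z)$, and for which there is a constant $C$ such that $a_k$ has size at most $C^{k+1}$ and $a_0,\dots,a_k$ have a common denominator at most $C^{k+1}$. Such a function is entire and its coefficients lie in a number field. The $E$-functions form a $\Qbar[z]$-algebra stable under differentiation.

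\begin{theorem}\label{thm:AB}
\begin{enumerate}[label=(\alph*)]
\item \textup{(Andr\'e \cite[\S4]{andre})} Every $E$-function is annihilated by a nonzero differential operator over $\Qbar(z)$ which has at worst a regular singularity at $0$.
\item \textup{(Beukers \cite[Theorem 1.5]{beukers})} Let $\mathbf g$ be a vector of $E$-functions which are linearly independent over $\Qbar(z)$ and solve a first order homogeneous linear system over $\Qbar(z)$. Then $\mathbf g=B\mathbf e$, where $B$ is a square matrix over $\Qbar[z]$ and $\mathbf e$ is a vector of $E$-functions solving such a system with coefficients in $\Qbar[z,1/z]$.
\end{enumerate}
\end{theorem}

Let $f$ and $r$ be as in Theorem~\ref{thm:height}. Since $f$ is entire and not a polynomial, $r\geqslant1$. Replacing $f(z)$ by $f(\xi z)$, we assume from now on that $\xi=1$. Write $\theta=z\,d/dz$.

\begin{lemma}\label{lem:system}
There is a vector $\ff=(f_1,\dots,f_r)^t$ of $E$-functions with the following properties.
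\begin{enumerate}[label=(\roman*)]
\item\label{it:indep} The functions $1,f_1,\dots,f_r$ are linearly independent over $\C(z)$.
\item\label{it:g} We have $f=g_0+g_1f_1+\dots+g_rf_r$ with $g_i\in\Qbar[z]$.
\item\label{it:ode} We have $\theta\ff=A\ff+\bb$, where $A$ and $\bb$ have entries in $\Qbar[z,1/z]$.
\item\label{it:growth} There are an invertible matrix solution of $\theta F=AF$ on the positive real axis and a number $\eta\geqslant0$ such that the entries of $F$ and $F^{-1}$ are $O(z^{-\eta})$ as $z\to0^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $V$ spanned over $\Qbar(z)$ by $1,f,f',\dots$ has basis $1,f,\dots,f^{(r-1)}$. By Theorem~\ref{thm:AB}(b) this basis equals $B\mathbf e$, and so $\mathbf e$ is also a basis of $V$. The first row of this equation reads $1=\sum_jB_{0j}e_j$. The $e_j$ are entire, so the polynomials $B_{0j}$ have no common zero. They therefore form the first row of some $B_1\in\mathrm{GL}_{r+1}(\Qbar[z])$. Define $(1,f_1,\dots,f_r)^t=B_1\mathbf e$. Then \ref{it:g} and \ref{it:ode} hold. So does \ref{it:indep}, because series in $\Qbar[[z]]$ which are independent over $\Qbar(z)$ remain independent over $\C(z)$.

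Let $\mathbf y$ solve $\theta\mathbf y=A\mathbf y$ in a sector at $0$. The $\Qbar(z)$-linear map on $V$ given by $1\mapsto0$, $f_i\mapsto y_i$ commutes with differentiation. It thus sends $f$ to a solution $y$ of the operator in Theorem~\ref{thm:AB}(a), and each $y_i$ is a $\Qbar(z)$-linear combination of derivatives of $y$. Hence $\mathbf y$ has moderate growth, and the system is regular singular at $0$. It has a fundamental matrix $F_0(z)z^{R}$ with $R$ constant and $F_0$ meromorphic at $0$, which gives \ref{it:growth}.
\end{proof}

Write $f_i=\sum_ka_{i,k}z^k/k!$. Fix a number field $K$ containing all $a_{i,k}$ and all coefficients of $A$, $\bb$ and the $g_i$. Fix positive integers $s$ and $\kappa$ such that $\kappa A$, $\kappa\bb$ and the $\kappa g_i$ have coefficients in $\OK$ and involve only powers $z^j$ with $|j|\leqslant s$. Unless stated otherwise, implied constants depend only on these data.

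\subsection{The head and the tail}
Let $\ell_n=\operatorname{lcm}(1,\dots,n)$. Given $n\geqslant1$, let $d$ be the product of $\ell_{2n}$ and the least common denominator of the $a_{i,k}$ with $k\leqslant2n$. Then $d\leqslant e^{O(n)}$. Put $\Omega=d\cdot n!$ and define
\[\bT=\Omega z^{-n}S_n\ff,\qquad \bU=\Omega z^{-n}(S_n\ff-\ff).\]
In coordinates,
\begin{equation}\label{eq:TU}
T_i=\sum_{k=0}^n d\binom nk a_{i,n-k}\,k!\,z^{-k},\qquad
U_i=-\sum_{k\geqslant1}d\binom{n+k}{k}^{-1}a_{i,n+k}\,\frac{z^k}{k!}.
\end{equation}
The $U_i$ are entire functions.

\begin{lemma}\label{lem:u}
There is a vector $\bu$ of Laurent polynomials, involving only powers $z^j$ with $|j|\leqslant s$, such that
\begin{equation}\label{eq:odeTU}
\theta\bU=(A-n)\bU+\bu,\qquad \theta\bT=(A-n)\bT+\bu+\Omega z^{-n}\bb.
\end{equation}
The coefficients of $\kappa\bu$ lie in $\OK$ and have size at most $e^{O(n)}$.
\end{lemma}

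\begin{proof}
Define $\bu$ by the first equation. The second follows, since $\bT-\bU=\Omega z^{-n}\ff$ and $(\theta-A+n)(z^{-n}\ff)=z^{-n}\bb$. The second equation shows that the exponents in $\bu$ are at most $s$ and that $\kappa\bu$ has integral coefficients. The first shows that the exponents exceed $-s$, and that the coefficients of $\bu$ depend only on the terms of $\bU$ with $k\leqslant2s$. These have size at most $e^{O(n)}$.
\end{proof}

We treat the head and the tail together. The triple $(\bZ,t,\eps)$ will stand for $(\bT,1/z,1)$ in the \emph{head case} and for $(\bU,z,-1)$ in the \emph{tail case}. By \eqref{eq:TU} and Lemma~\ref{lem:fact}\ref{it:binom}, in both cases
\begin{equation}\label{eq:Z}
Z_i=\sum_{k\geqslant0}k!^{\eps}\zeta_{i,k}t^k,\qquad \zeta_{i,k}\in\OK\text{ for }k\leqslant n,
\end{equation}
and for every $k$ the size of $\zeta_{i,k}$ is at most $C_1^{n+k}$, where $C_1\geqslant1$ is a constant.

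Let $Y=(Y_1,\dots,Y_r)^t$ be indeterminates. Define derivations of $\C(z)[Y]$ by
\[\cD=z\frac{\partial}{\partial z}+\sum_{i=1}^r\bigl((A-n)Y+\bu\bigr)_i\frac{\partial}{\partial Y_i},\qquad \cE=\kappa t^s\cD.\]
Neither raises the degree in $Y$. The derivation $\cE$ preserves $\OK[t,Y]$ and raises the degree in $t$ by at most $2s$. By \eqref{eq:odeTU}, every $Q\in\OK[t,Y]$ satisfies
\begin{equation}\label{eq:chain}
(\cE Q)(t,\bZ)-\kappa t^s\theta\bigl(Q(t,\bZ)\bigr)\quad
\begin{cases}
\in\Omega t^n\OK[t]&\text{in the head case},\\
=0&\text{in the tail case}.
\end{cases}
\end{equation}

\section{Basic arithmetic tools}\label{sec:tools}

\subsection{Norms and heights}
If $x\in\OK$ is nonzero and has size at most $B$, then its norm is a nonzero integer, so
\begin{equation}\label{eq:liouville}
|x|\geqslant B^{1-[K:\Q]},\qquad \mathrm N\mathfrak a\leqslant B^{[K:\Q]}\ \text{ for every ideal }\mathfrak a\ni x.
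\end{equation}
For $x\in\OK$ and a positive integer $q$, the denominator ideal of $x/q$ is $(q)(x,q)^{-1}$. Hence
\begin{equation}\label{eq:height}
h(x/q)=\log q-\frac{\log\mathrm N(x,q)}{[K:\Q]}+\frac1{[K:\Q]}\sum_{\sigma\colon K\to\C}\log^+|\sigma(x/q)|.
\end{equation}

\subsection{Siegel's lemma}
We use the following form; see \cite[Chapter I, \S2]{lang}.

\begin{lemma}\label{lem:siegel}
A system of $M$ homogeneous linear equations in $M_1>M$ unknowns, with coefficients in $\OK$ of size at most $B\geqslant1$, has a nonzero solution in $\OK$ of size at most $c(cM_1B)^{M/(M_1-M)}$. Here $c$ depends only on $K$.
\end{lemma}

\section{A zero estimate uniform in \texorpdfstring{$n$}{n}}\label{sec:zero}

For an integer $D\geqslant1$, let $\cP\subset\C[Y]$ be the space of polynomials of total degree at most $D$, and let $m=\dim\cP=\binom{D+r}{r}$.

\subsection{Stable subspaces}
The solutions of the first equation in \eqref{eq:odeTU} are $\bU+z^{-n}F\mathbf c$ with $\mathbf c$ constant. Terms of different degrees in $\mathbf c$ therefore have very different orders of magnitude near $z=0$. The next proposition rests on this separation.

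\begin{proposition}\label{prop:stable}
Let $W\subset\C(z)\otimes\cP$ be a nonzero $\C(z)$-subspace stable under $\cD$, with basis $Q_1,\dots,Q_k\in\C[z,1/z][Y]$. Suppose that the exponents of $z$ in all coordinates of $Q_1\wedge\dots\wedge Q_k$ lie in one interval of length $H<n-2\eta Dm$. Then $1\in W$.
\end{proposition}

\begin{proof}
In this proof $n$ is fixed, $z$ is a small positive real number, and implied constants may depend on everything except $z$. On a short interval $0<z<z_0$ the polynomials $Q_i(z,Y)$ span a $k$-dimensional space $W_z\subset\cP$, and the matrix of $\cD$ in the basis $(Q_i)$ has no poles.

\emph{Step 1: first integrals.} Solving a linear differential system on this interval, we find a basis of $W_z$ which depends analytically on $z$ and is killed by $\cD$. The components of
\[X=z^nF(z)^{-1}\bigl(Y-\bU(z)\bigr)\]
are also killed by $\cD$, because $\cD(Y-\bU)=(A-n)(Y-\bU)$ and $\theta(F^{-1})=-F^{-1}A$. When the elements of our basis are written as polynomials in $X$, their coefficients are therefore constant. So the basis is $\Phi_1(X),\dots,\Phi_k(X)$ for some $\Phi_i\in\cP$. Let $E\subset\cP$ be the span of the $\Phi_i$.

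\emph{Step 2: $E$ is spanned by homogeneous polynomials.} Grade $\bigwedge^k\cP$ by \emph{weight}, the weight of a wedge of monomials being the sum of their degrees. All weights are at most $Dm$. Write $\Phi_1\wedge\dots\wedge\Phi_k=\sum_j\omega_j$ with $\omega_j$ of weight $j$. Let $j_-$ and $j_+$ be the least and greatest $j$ with $\omega_j\neq0$.

Let $\phi_z$ and $\tau_z$ be the automorphisms of $\bigwedge^k\cP$ induced by $\Phi\mapsto\Phi(F(z)^{-1}Y)$ and $\Phi\mapsto\Phi(Y-\bU(z))$. The map $\phi_z$ preserves weight, and $\phi_z^{\pm1}$ have norm $O(z^{-\eta Dm})$ by Lemma~\ref{lem:system}\ref{it:growth}. The map $\tau_z-1$ strictly lowers weight, and $\tau_z^{\pm1}$ are bounded as $z\to0$. By Step 1 there is a scalar $\rho(z)\neq0$ such that
\[q:=Q_1\wedge\dots\wedge Q_k=\rho(z)\,\tau_z\sum_jz^{nj}\phi_z\omega_j.\]
The component of $q$ of weight $j_+$ is $q_+=\rho z^{nj_+}\phi_z\omega_{j_+}\neq0$. The component of $\tau_z^{-1}q$ of weight $j_-$ is $\rho z^{nj_-}\phi_z\omega_{j_-}$. Hence
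\[\|q_+\|\ll|\rho|\,z^{nj_+-\eta Dm},\qquad \|q\|\gg\|\tau_z^{-1}q\|\gg|\rho|\,z^{nj_-+\eta Dm}.\]
On the other hand, the hypothesis on exponents gives $\|q_+\|\gg z^H\|q\|$. Letting $z\to0$, we obtain $H\geqslant n(j_+-j_-)-2\eta Dm$, which forces $j_+=j_-$. Thus $E$ is invariant under all scalings of $Y$, and so is spanned by homogeneous polynomials.

\emph{Step 3: $E$ contains the constants.} Let $j$ be the least degree of a nonzero element of $E$, and suppose that $j\geqslant1$. By Step 2, for each $z$ the elements of $W_z$ of degree at most $j$ form a nonzero space, and all of them are homogeneous of degree $j$ in $Y-\bU(z)$.

Consider the matrix of coefficients of the monomials of degree greater than $j$ in $Q_1,\dots,Q_k$. It has rank less than $k$ at every small $z>0$, hence also over $\C(z)$. So some nonzero $\C[z]$-linear combination $Q$ of the $Q_i$ has degree at most $j$. If $Q^*\in\C(z)[Y]$ denotes its homogeneous part of degree $j$, then
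\[Q(z,Y)=Q^*\bigl(z,Y-\bU(z)\bigr).\]
Some partial derivative of $Q^*$ of order $j-1$ in $Y$ is a nonzero linear form $\sum\mu_i(z)Y_i$. Apply this derivative to the last identity and put $Y=0$. We find that $\sum\mu_iU_i$ is a rational function. Then so is $\sum\mu_if_i$, contrary to Lemma~\ref{lem:system}\ref{it:indep}.

Therefore $j=0$. So $1\in W_z$ for all small $z>0$, the vector $1\wedge q$ vanishes identically, and $1\in W$.
\end{proof}

\subsection{Independent forms at $z=1$}
From now on $n$ is large, and we put
\begin{equation}\label{eq:param}
D=\bigl\lceil(\log n)^\delta\bigr\rceil,\qquad N=2\Bigl\lfloor\frac n{4m}\Bigr\rfloor,\qquad M=mN-\frac N2.
\end{equation}
Since $2\leqslant m\leqslant(D+1)^r=O(\log n)$, for large $n$ we have
\begin{equation}\label{eq:ineq}
N\leqslant M,\qquad \frac n3\leqslant M\leqslant mN\leqslant\frac n2,\qquad 2sm^2+m<\frac N2,\qquad 2sm^2+2\eta Dm<\frac n2.
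\end{equation}

\begin{proposition}\label{prop:rank}
Let $P\in\OK[t,Y]$ be nonzero, with $\deg_tP<N$ and $\deg_YP\leqslant D$. Suppose that $P(t,\bZ)=O(t^M)$, and put $P_j=\cE^jP$. Then $P_0(1,Y),\dots,P_N(1,Y)$ span $\cP$.
\end{proposition}

\begin{proof}
By \eqref{eq:chain} and $M\leqslant n$, we have $P_j(t,\bZ)=O(t^M)$ for all $j$. Let $k\leqslant m$ be maximal such that $P_0,\dots,P_{k-1}$ are linearly independent over $\C(t)$. Their span $W$ is stable under $\cE$, hence under $\cD$. The $k\times k$ minors of their coefficient matrix are polynomials in $t$ of degree at most $kN+2sm^2$. By \eqref{eq:ineq} this is less than $n-2\eta Dm$, so Proposition~\ref{prop:stable} gives $1\in W$.

Let $\Delta(t)$ be a nonzero $k\times k$ minor. By Cramer's rule $\Delta=\sum_{j<k}\Delta_jP_j$ with $\Delta_j\in\C[t]$. Substituting $Y=\bZ$ shows that $t^M$ divides $\Delta$. Hence $mN-N/2\leqslant kN+2sm^2$, and so $k=m$. It also follows that
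\begin{equation}\label{eq:ord}
\operatorname{ord}_{t=1}\Delta\leqslant N/2+2sm^2<N-m.
\end{equation}

The rest is Siegel's classical argument. The row vectors $\mathbf p_j(t)$ of coefficients of the $P_j$ satisfy $\mathbf p_{j+1}=a\mathbf p_j'+\mathbf p_jB$, where $a=\pm\kappa t^{s+1}$ and $B$ is a matrix over $\C[t]$. Suppose that some column $\mathbf v_0\neq0$ satisfies $\mathbf p_j(1)\mathbf v_0=0$ for all $j\leqslant N$. Let $\mathbf v$ solve $a\mathbf v'=B\mathbf v$ near $t=1$, with $\mathbf v(1)=\mathbf v_0$. The functions $y_j=\mathbf p_j\mathbf v$ satisfy $y_{j+1}=ay_j'$, and $y_j(1)=0$ for $j\leqslant N$. So $y_j$ vanishes at $1$ to order at least $N+1-j$. The entries of $\Delta\mathbf v$ are $\C[t]$-linear combinations of $y_0,\dots,y_{m-1}$. Thus $\operatorname{ord}_{t=1}\Delta\geqslant N+2-m$, contradicting \eqref{eq:ord}.
\end{proof}

\section{Auxiliary polynomials}\label{sec:aux}

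We keep the parameters \eqref{eq:param}, and set
\begin{equation}\label{eq:G}
G=\prod_{p\text{ prime}}p^{\max(0,\,\lfloor M/p\rfloor-D)}.
\end{equation}

\begin{proposition}\label{prop:aux}
In each of the two cases there are $R_0,\dots,R_N\in\OK[Y]$ which span $\cP$, whose coefficients have size at most $n^{2N}e^{O(Dmn)}$, and which satisfy:
\begin{enumerate}[label=(\alph*)]
\item\label{it:head} in the head case, $R_j(\bT(1))\in G\OK$;
\item\label{it:tail} in the tail case, $|R_j(\bU(1))|\leqslant n^{2N-M}e^{O(Dmn)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Construction.} Consider
\[\widetilde P=\sum_{|\alpha|\leqslant D}\ \sum_{0\leqslant l<N}x_{\alpha,l}\,l!^{\eps}\,t^lY^\alpha\]
with $mN$ unknown coefficients. Write $Y^\alpha=Y_{i_1}\cdots Y_{i_\nu}$, where $\nu\leqslant D$. By \eqref{eq:Z}, the coefficient of $t^k$ in $\widetilde P(t,\bZ)$ is $k!^\eps\sum_{\alpha,l}\beta_{k,\alpha,l}x_{\alpha,l}$, where
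\[\beta_{k,\alpha,l}=\sum_{l+k_1+\dots+k_\nu=k}\binom{k}{l,k_1,\dots,k_\nu}^{-\eps}\zeta_{i_1,k_1}\cdots\zeta_{i_\nu,k_\nu}.\]
By the multinomial theorem, for either sign of $\eps$,
\begin{equation}\label{eq:beta}
\beta_{k,\alpha,l}\text{ has size at most }(D+1)^kC_1^{Dn+k}.
\end{equation}
For $k<M$, Lemma~\ref{lem:fact}\ref{it:binom} shows that $\ell_n^D\beta_{k,\alpha,l}\in\OK$, and this number has size at most $e^{O(Dn)}$. We have $M/(mN-M)=2m-1$. So Lemma~\ref{lem:siegel} provides $x_{\alpha,l}\in\OK$, not all zero and of size at most $e^{O(Dmn)}$, such that $\widetilde P(t,\bZ)=O(t^M)$.

Put $P=\widetilde P$ in the head case and $P=N!\,\widetilde P$ in the tail case. Then $P\in\OK[t,Y]$, and its coefficients have size at most $N!\,e^{O(Dmn)}$. Let $P_j=\cE^jP$ and $R_j=P_j(1,Y)$. By Proposition~\ref{prop:rank}, $R_0,\dots,R_N$ span $\cP$.

\emph{Sizes.} By Lemma~\ref{lem:u}, choose $w$ with $1\leqslant w\leqslant e^{O(n)}$ which bounds the sizes of the coefficients of $\bu$. For an embedding $\sigma\colon K\to\C$, define
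\[\Bigl\|\sum c_{\alpha,l}t^lY^\alpha\Bigr\|_\sigma=\sum|\sigma(c_{\alpha,l})|\,w^{|\alpha|}.\]
The part of $\cE$ containing $\bu$ lowers $|\alpha|$ by one. Therefore $\|\cE(t^lY^\alpha)\|_\sigma=O\bigl((l+Dn)w^{|\alpha|}\bigr)$ for $|\alpha|\leqslant D$. For $j\leqslant N$ we have $\deg_tP_j\leqslant(2s+1)n$, so for some constant $c\geqslant 1$,
\[\|P_j\|_\sigma\leqslant(cDn)^N\|P\|_\sigma\leqslant n^{2N}e^{O(Dmn)}.\]
This bounds the coefficients of $R_j$.

\emph{Proof of \ref{it:head}.} The coefficient of $t^k$ in $P(t,\bT)$ is zero for $k<M$. For $k\geqslant M$ it is an $\OK$-linear combination of products $l!\,k_1!\cdots k_\nu!$ with $\nu\leqslant D$ and $l+k_1+\dots+k_\nu=k$. By Lemma~\ref{lem:fact}\ref{it:G}, these products are divisible by $G$, and so is $\Omega$. Induction using \eqref{eq:chain} gives $P_j(t,\bT)\in G\OK[t]$ for all $j$. Now put $t=1$.

\emph{Proof of \ref{it:tail}.} Write $P(t,\bU)=\sum_{k\geqslant M}\rho_kt^k$. By \eqref{eq:beta},
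\[|\rho_k|\leqslant e^{O(Dmn)}\,N!\,\frac{(2C_1D)^k}{k!}.\]
By \eqref{eq:chain},
\[R_j(\bU(1))=\sum_{k\geqslant M}\rho_k\,\kappa^j\,k(k+s)\cdots\bigl(k+(j-1)s\bigr).\]
Since $j\leqslant N\leqslant k$, the factor multiplying $\rho_k$ is at most $(\kappa(s+1)k)^N\leqslant e^{O(n)}N!\,e^k$. With $c=2eC_1$ we get
\[|R_j(\bU(1))|\leqslant e^{O(Dmn)}N!^2\sum_{k\geqslant M}\frac{(cD)^k}{k!}\leqslant e^{O(Dmn)}N!^2\,\frac{(cD)^Me^{cD}}{M!}.\]
Finally $N!\leqslant n^N$, and $M!\geqslant n^Me^{-O(n)}$ because $n/3\leqslant M\leqslant n$.
\end{proof}

\section{Bounding denominators and remainders}\label{sec:proof}

Put $\cL=n(\log n)^{1-\delta}$. All the results of the introduction follow from the next theorem.

\begin{theorem}\label{thm:linear}
Fix $C\geqslant1$, and let $n$ be sufficiently large in terms of $C$ and the data of \S\ref{sec:E}. Let $\lambda=c_0+c_1Y_1+\dots+c_rY_r\in\OK[Y]$ be nonzero, with coefficients of size at most $C^n$. Then
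\[\log\mathrm N\bigl(\lambda(\bT(1)),\,n!\bigr)=O(\cL)\qquad\text{and}\qquad|\lambda(\bU(1))|\geqslant e^{-O(\cL)},\]
where the implied constants may depend on $C$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:linear}}
If $\lambda$ is constant, both claims follow from \eqref{eq:liouville}. Assume that $\deg\lambda=1$. The polynomials $\lambda Y^\alpha$ with $|\alpha|<D$ are linearly independent, and span a subspace of $\cP$ of codimension
\[m'=\binom{D+r-1}{r-1}=\frac{rm}{D+r}.\]
In each of the two cases, complete them to a basis of $\cP$ by $m'$ of the polynomials $R_j$ of Proposition~\ref{prop:aux}, say those with $j\in I$. Let $\Gamma\in\OK\setminus\{0\}$ be the determinant of this basis with respect to the monomials. Both $\Gamma$ and its cofactors have size at most
\[m!\,C^{mn}\bigl(n^{2N}e^{O(Dmn)}\bigr)^{m'}.\]
By \eqref{eq:param} and \eqref{eq:ineq}, and since $2r\delta=1-\delta$,
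\begin{equation}\label{eq:balance}
2Nm'\log n\leqslant\frac{rn\log n}{D}=O(\cL),\qquad Dmm'n=O(D^{2r}n)=O(\cL).
\end{equation}
So these sizes are at most $e^{O(\cL)}$. Expressing $1$ in our basis by Cramer's rule, we obtain
\begin{equation}\label{eq:bezout}
\Gamma=\lambda(Y)Q(Y)+\sum_{j\in I}\gamma_jR_j(Y),
\end{equation}
where $\deg Q<D$, and the $\gamma_j$ and the coefficients of $Q$ lie in $\OK$ and have size at most $e^{O(\cL)}$.

\subsubsection{The head}
Substitute $Y=\bT(1)\in\OK^r$ in \eqref{eq:bezout}. By Proposition~\ref{prop:aux}\ref{it:head}, $\Gamma$ is congruent to a multiple of $G$ modulo $\lambda(\bT(1))$. By Lemma~\ref{lem:fact}\ref{it:J} there is a positive integer $J\leqslant e^{O(Dn)}$ such that $n!$ divides $G^3J$. Hence the ideal $(\lambda(\bT(1)),n!)$ contains the nonzero element $\Gamma^3J$, which has size at most $e^{O(\cL)}$. The first claim follows from \eqref{eq:liouville}.

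\subsubsection{The tail}
Substitute $Y=\bU(1)$ in \eqref{eq:bezout}. By \eqref{eq:Z} we have $|U_i(1)|\leqslant e^{O(n)}$, so $|Q(\bU(1))|\leqslant e^{O(\cL)}$. By \eqref{eq:liouville}, Proposition~\ref{prop:aux}\ref{it:tail} and \eqref{eq:balance},
\[e^{-O(\cL)}\leqslant|\Gamma|\leqslant e^{O(\cL)}\bigl(|\lambda(\bU(1))|+n^{-M}\bigr).\]
Since $M\geqslant n/3$ and $\cL=o(n\log n)$, the term $n^{-M}$ is negligible for large $n$. This proves the second claim.\qed

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
Recall that $\xi=1$. We may assume that $n$ is large. Write $g_i=\sum_{l\leqslant s}g_{i,l}z^l$. For $i\geqslant1$,
\[S_n(g_if_i)(1)=\sum_lg_{i,l}\,S_{n-l}f_i(1)=g_i(1)\,S_nf_i(1)-\sum_lg_{i,l}\sum_{n-l<k\leqslant n}\frac{a_{i,k}}{k!}.\]
Define $\lambda=c_0+\sum c_iY_i$ by
\[c_i=\kappa g_i(1)\quad(1\leqslant i\leqslant r),\qquad c_0=-\kappa\Omega\sum_{i=1}^r\sum_lg_{i,l}\sum_{n-l<k\leqslant n}\frac{a_{i,k}}{k!}.\]
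In the last sum $n!/k!$ is an integer not exceeding $n^s$. So all the $c_i$ lie in $\OK$ and have size at most $e^{O(n)}$. From Lemma~\ref{lem:system}\ref{it:g} we get
\begin{equation}\label{eq:link}
\kappa\Omega\,S_nf(1)=\lambda(\bT(1))+\kappa g_0(1)\Omega,\qquad \kappa\Omega\bigl(S_nf(1)-f(1)\bigr)=\lambda(\bU(1)).
\end{equation}
The hypothesis $S_nf(1)\neq f(1)$ shows that $\lambda\neq0$, so Theorem~\ref{thm:linear} applies. Note that $\log(\kappa\Omega)=n\log n+O(n)$.

We have $e^{-O(\cL)}\leqslant|\lambda(\bU(1))|\leqslant e^{O(n)}$, which gives the estimate for the remainder.

Let $x=\kappa\Omega\,S_nf(1)$. By \eqref{eq:link}, $x$ lies in $\OK$ and is congruent to $\lambda(\bT(1))$ modulo $n!$. The ideal $(x,\kappa\Omega)$ contains $\kappa d\cdot(x,n!)$, so $\log\mathrm N(x,\kappa\Omega)=O(\cL)$. The conjugates of $S_nf(1)$ are bounded independently of $n$. The estimate for the height now follows from \eqref{eq:height}.
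\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:gcd}]
Since $f(\xi)$ is irrational, $f$ is not a polynomial, $\xi\neq0$, and $S_nf(\xi)\neq f(\xi)$ for all $n$. The fractions $p_n/q_n$ are bounded, so $\log q_n=h(p_n/q_n)+O(1)$. Thus Theorem~\ref{thm:height} gives Theorem~\ref{thm:main}. For $f=\exp$ and $\xi=\pm1$ we have $r=1$ and $\delta=1/3$, and the greatest common divisor in Corollary~\ref{cor:gcd} equals $n!/q_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ridout}]
Again take $\xi=1$, and let $\lambda$ be as in \eqref{eq:link}. Let $a$ be the integer nearest to $n!f(1)$, and put $c=\kappa da-\kappa\Omega\,S_nf(1)$. Then $c\in\OK\cap\Q=\Z$, and
\[\kappa d\bigl(a-n!f(1)\bigr)=c+\lambda(\bU(1)).\]
This identity shows that $|c|\leqslant e^{O(n)}$. Its left side is nonzero, so $c+\lambda\neq0$. Theorem~\ref{thm:linear}, applied to $c+\lambda$, gives $|a-n!f(1)|\geqslant e^{-O(\cL)}$.
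\end{proof}

\section{Infinitely many partial sums which are convergents}\label{sec:example}

The differential equation in Conjecture~\ref{conj} cannot be replaced by integrality, positivity and slow growth of the coefficients.

\begin{proposition}
There are integers $1\leqslant a_k\leqslant k$ such that $x=\sum_{k\geqslant2}a_k/k!$ is irrational and infinitely many partial sums of this series are convergents of $x$.
\end{proposition}

\begin{proof}
Take $a_k=k$ if $k$ is a power of $3$, and $a_k=k-1$ otherwise. Let $n=3^j$ with $j\geqslant2$. Since $\sum_{k=2}^n(k-1)/k!=1-1/n!$, the $n$th partial sum is
\[\frac pq=1+\sum_{1\leqslant i<j}\frac1{(3^i)!},\qquad q\mid(n/3)!.\]
Moreover $0<x-p/q<2/n!<1/(2q^2)$, because $n!\geqslant6\,(n/3)!^3$. These fractions are distinct, so $x$ is irrational. By Legendre's criterion each of them is a convergent.
\end{proof}

\begin{remark}
The hypothesis $S_nf(\xi)\neq f(\xi)$ in Theorem~\ref{thm:height} is also needed. For $f=(z-1)\cos z$ we have $S_nf(1)=f(1)=0$ for every odd $n$.
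\end{remark}

\section{Auxiliary estimates for factorials}\label{sec:factorials}

We use Legendre's formula $v_p(k!)=\sum_{i\geqslant1}\lfloor k/p^i\rfloor$ and Chebyshev's bound $\sum_{p\leqslant n}\log p\leqslant\log\ell_n=O(n)$.

\begin{lemma}\label{lem:fact}
Let $D\geqslant1$ and $n/3\leqslant M\leqslant n$, and let $G$ be given by \eqref{eq:G}.
\begin{enumerate}[label=(\alph*)]
\item\label{it:binom} Every binomial coefficient $\binom kl$ divides $\ell_k$. Every multinomial coefficient $\binom{k}{k_0,\dots,k_\nu}$ divides $\ell_k^\nu$.
\item\label{it:G} If $\nu\leqslant D$ and $k_0+\dots+k_\nu\geqslant M$, then $G$ divides $k_0!\cdots k_\nu!$. In particular $G$ divides $n!$.
\item\label{it:J} There is a positive integer $J\leqslant e^{O(Dn)}$ such that $n!$ divides $G^3J$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:binom} Each difference $\lfloor k/p^i\rfloor-\lfloor l/p^i\rfloor-\lfloor(k-l)/p^i\rfloor$ is $0$ or $1$, and it is $0$ when $p^i>k$. So $v_p\binom kl\leqslant v_p(\ell_k)$. The multinomial coefficient is a product of $\nu$ binomial coefficients with upper index at most $k$.

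\ref{it:G} We have $v_p(k_0!\cdots k_\nu!)\geqslant\sum_i\lfloor k_i/p\rfloor\geqslant\lfloor M/p\rfloor-\nu$.

\ref{it:J} Take $J=n!/\gcd(n!,G^3)$. For $p\leqslant n$,
\[v_p(n!)\leqslant\frac np+\frac n{p(p-1)},\qquad 3v_p(G)\geqslant3\Bigl(\frac Mp-1-D\Bigr)\geqslant\frac np-3(D+1).\]
Therefore
\[\log J\leqslant\sum_{p\leqslant n}\Bigl(3(D+1)+\frac n{p(p-1)}\Bigr)\log p=O(Dn).\qedhere\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{andre}
Y.~Andr\'e, S\'eries Gevrey de type arithm\'etique, I. Th\'eor\`emes de puret\'e et de dualit\'e, \emph{Ann. of Math.} 151 (2000), 705--740.

\bibitem{bkpz}
B.~C. Berndt, S.~Kim, M.~T. Phaovibul and A.~Zaharescu, Diophantine approximation with partial sums of power series, \emph{Acta Arith.} 161 (2013), 249--266.

\bibitem{bkz-e}
B.~C. Berndt, S.~Kim and A.~Zaharescu, Diophantine approximation of the exponential function and Sondow's conjecture, \emph{Adv. Math.} 248 (2013), 1298--1331.

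\bibitem{bkz-L}
B.~C. Berndt, S.~Kim and A.~Zaharescu, Dirichlet $L$-functions, elliptic curves, hypergeometric functions, and rational approximation with partial sums of power series, \emph{Math. Res. Lett.} 20 (2013), 429--448.

\bibitem{bertrand-beukers}
D.~Bertrand and F.~Beukers, \'Equations diff\'erentielles lin\'eaires et majorations de multiplicit\'es, \emph{Ann. Sci. \'Ecole Norm. Sup.} 18 (1985), 181--192.

\bibitem{bcy}
D.~Bertrand, V.~Chirskii and J.~Yebbou, Effective estimates for global relations on Euler-type series, \emph{Ann. Fac. Sci. Toulouse Math.} 13 (2004), 241--260.

\bibitem{beukers}
F.~Beukers, A refined version of the Siegel--Shidlovskii theorem, \emph{Ann. of Math.} 163 (2006), 369--379.

\bibitem{fischler-rivoal}
S.~Fischler and T.~Rivoal, Rational approximations to values of $E$-functions, arXiv:2312.12043.

\bibitem{lang}
S.~Lang, \emph{Introduction to Transcendental Numbers}, Addison-Wesley, 1966.

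\bibitem{shidlovskii}
A.~B. Shidlovskii, \emph{Transcendental Numbers}, de Gruyter Studies in Mathematics 12, 1989.

\bibitem{siegel}
C.~L. Siegel, \"Uber einige Anwendungen diophantischer Approximationen, \emph{Abh. Preuss. Akad. Wiss., Phys.-Math. Kl.} (1929), no.~1.

\bibitem{sondow}
J.~Sondow, A geometric proof that $e$ is irrational and a new measure of its irrationality, \emph{Amer. Math. Monthly} 113 (2006), 637--641.

\bibitem{sondow-schalm}
J.~Sondow and K.~Schalm, Which partial sums of the Taylor series for $e$ are convergents to $e$? (and a link to the primes 2, 5, 13, 37, 463), II, arXiv:0709.0671.

\end{thebibliography}

\end{document}
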